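\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CE}{\mathscr E}
\newcommand{\CO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A corrected prime geodesic theorem for $\SL_4$,\\ without zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
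\maketitle
\tableofcontents

\section*{Introduction}

On a compact manifold of negative curvature, the number of closed geodesics
of bounded length is described by the prime geodesic theorem
\cite{Hejhal,Margulis,Randol}. Versions for locally symmetric spaces of
higher rank are due to Deitmar \cite{primgeo,primgeoII}; see also Dang and
Li \cite{DangLi}. For cocompact lattices $\Ga\subset\SL_4(\R)$, Deitmar and
Pavey \cite{DP} count the geodesics that belong to the most compact Cartan
subgroup, with a view to class numbers of quartic orders \cite{DP2}. Their
main result, \cite[Theorem 3.1]{DP}, asserts that two weighted counting
functions satisfy
$$
\pi(x)=2\li(x)+O\Big(\frac{x^{3/4}}{\log x}\Big),\qquad
\tilde\pi(x)=8\li(x)+O\Big(\frac{x^{3/4}}{\log x}\Big).
$$

For the same functions and the same lattices we give a short proof of
$$
\pi(x)=2\li(x)+O\Big(\frac{x^{9/10}}{\log x}\Big),\qquad
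\tilde\pi(x)=18\li(x)+O\Big(\frac{x^{9/10}}{\log x}\Big),
$$
and of the companion result \cite[Theorem 3.2]{DP}. This differs from the
published statement in two ways. First, the constant $8$ is wrong, so
\emph{the theorem as stated in \cite{DP} is false for every $\Ga$}. Second,
\emph{we do not reach the exponent $3/4$}, except for smoothed sums. The
argument of \cite{DP} does not reach it either. We return to both points
below.

The proof in \cite{DP} passes through Speh's classification of the unitary
dual, Lie algebra cohomology, the continuation and functional equation of
Selberg and Ruelle zeta functions, and contour integration. None of these is
needed here, and no lemma of \cite{DP} is used. Besides the trace formula
for compact quotients we quote two classical facts: Harish-Chandra's
regularity theorem for characters, and the decay of matrix coefficients that
comes from $\SL_2(\R)\ltimes\R^2$.

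Section \ref{sec:one} states these facts and contains some elementary
preparation. In Section \ref{sec:two} we evaluate the trace formula. The
Casimir equation alone forces each irreducible representation to contribute
a single cosine $c\cos(rt)$, where $t$ is the length variable and $r^2$ is
real. A test function concentrated near a coset of a subgroup of codimension
five shows that the frequencies up to $T$ have total mass $O(T^5)$. In
Section \ref{sec:three} a positivity argument shows that singular conjugacy
classes are negligible, so that neither the value nor the sign of their
Euler characteristics matters. The theorem follows by smoothing the cutoff.

Several ideas are borrowed. The test function is a variant of Deitmar's
\cite{geom}, with an explicit formula in place of the Euler--Poincar\'e
functions of \cite{Labesse}. Moscovici and Stanton \cite{MS} already reduce
trace formulae in fundamental rank one to the Casimir operator. Factoring a
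test function by a parametrix is a device of Duflo and Labesse \cite{DuL}.
The bound for singular classes adapts the flow box argument of Margulis
\cite{Margulis}. Holonomy weights and the final smoothing are familiar from
rank one \cite{SW}.

We close with the two discrepancies. The first is a slip of arithmetic. In
the proof of \cite[Proposition 2.17]{DP} the constant appears as
$15e_0-10e_1+6e_2-3e_3+e_4$, where in the notation of that paper
$$
e_q=\sum_p(-1)^p\dim\big({\textstyle\bigwedge^p}\mathfrak p_M\otimes
{\textstyle\bigwedge^q}\mathfrak m\big)^{K_M}.
$$
The tables in \cite[Lemma 2.16]{DP} give $(e_0,\dots,e_4)=(2,0,0,4,0)$, and
hence $18$, in agreement with our independent computation.

The second is a gap. The proof of \cite[Proposition 3.6]{DP} knows that
there are $O(T^D)$ zeros and poles up to height $T$, and ends with an
unspecified choice of parameters. Taking differences with step $d$ costs
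$O(d)$, and the zeros on the line $\mathrm{Re}\,s=\frac12$ then cost
$O(x^{1/2}(x/d)^{D-1})$. The best choice of $d$ gives the exponent
$1-\frac1{2D}$. (We recall an exponent of this shape from work of Gu\v si\'c
\cite{Gusic}, cited here from memory, and claim no priority for the
observation.) To obtain $3/4$ one would need $D\le2$, and \cite{DP} contains
no bound for $D$. Our exponent corresponds to $D=5$. This is the value to be
expected, since the Plancherel density of the relevant series of
representations has degree four. We neither prove nor disprove the exponent
$3/4$ for the sharp counts with the corrected constant.

\section{Euler Characteristics and Unitary Representations}\label{sec:one}

Let $G=\SL_4(\R)$ and $K=\SO(4)$, and let $\Ga\subset G$ be discrete and
cocompact; torsion is allowed. Lie algebras are real and are denoted by
Gothic letters. With $k_\theta$ the plane rotation through $\theta$, the
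block matrices
$$
a_t=\begin{pmatrix}e^{t/8}I_2&\\&e^{-t/8}I_2\end{pmatrix},\qquad
b(\theta,\varphi)=\begin{pmatrix}k_\theta&\\&k_\varphi\end{pmatrix},
$$
$$
n(X)=\begin{pmatrix}I_2&X\\&I_2\end{pmatrix},\qquad
\bar n(Y)=\begin{pmatrix}I_2&\\Y&I_2\end{pmatrix}
$$
form groups $A,B,N,\bar N$. The block diagonal subgroup of $G$ is $L=AM$,
where $M$ consists of the elements whose blocks have determinant $\pm1$. The
Cartan subgroup $H=AB$ carries the measure $dt\,db$ with $\int_Bdb=1$. The
map $(Y,X)\mapsto\bar n(Y)n(X)L$ is an open embedding into $G/L$ whose image
has full measure. We normalise the invariant measure there to be $dY\,dX$.

Put $\delta(b)=4\sin\theta\sin\varphi$, and for $z\in L$ put
$\Delta(z)=|\det(1-\Ad z\,|\,\mathfrak g/\mathfrak l)|^{1/2}$. Then
\begin{equation}\label{eq:Delta}
\Delta(a_tb)=\prod_\pm\big(2\cosh\tfrac t4-2\cos(\theta\pm\varphi)\big),
\end{equation}
which is $e^{t/2}+O(e^{t/4})$ for $t\ge0$.

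A \emph{weight} is a function $w$ on $B$ given by a symmetric real
polynomial in $\cos\theta$ and $\cos\varphi$. Replacing the cosines by half
the traces of the blocks extends it to a class function on $M$. We set
$$
\kappa(w)=\frac12\int_Bw\,\delta^2\,db.
$$
The means of $4\sin^2\theta$ and $16\sin^4\theta$ are $2$ and $6$, so
\begin{equation}\label{eq:kappa}
\kappa(1)=2,\qquad\kappa(\delta^2)=18.
\end{equation}
Implied constants may depend on $\Ga$ and $w$.

\subsection{Euler characteristics}

Let $\CE$ be the set of conjugacy classes $[\ga]$ of $\Ga$ for which $\ga$
is $G$-conjugate to some $h_\ga=a_{l_\ga}b_\ga\in H$ with $l_\ga>0$, and put
$N(\ga)=e^{l_\ga}$. The element $b_\ga$ is unique up to inversion. (The
opposite chamber is used in \cite{DP}. Exchanging the blocks shows that the
classes and lengths are the same.) A class is \emph{primitive} if $\ga$ is
not a proper power in $\Ga$. It is \emph{regular} if $\delta(b_\ga)\ne0$,
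and \emph{singular} otherwise.

We identify the centraliser $G_\ga$ with that of $h_\ga$. This is $H$ in the
regular case and one of three larger subgroups of $L$ in the singular case.
Fix Haar measures on these three groups, and put
$$
\Ga_\ga=\Ga\cap G_\ga,\qquad v_\ga=\vol(\Ga_\ga\bs G_\ga).
$$
Fix a torsion-free subgroup $\Ga'\subset\Ga$ of finite index. Let
$\Ga'_\ga=\Ga'\cap G_\ga$, and let $h^j$ be the Betti numbers of the compact
manifold $X'_\ga=\Ga'_\ga\bs G_\ga/(K\cap G_\ga)$. The first higher Euler
characteristic is defined in \cite{DP} by
\begin{equation}\label{eq:chi}
\chi_1(\Ga_\ga)=\frac{[\Ga_{\ga,A}:\Ga'_{\ga,A}]}{[\Ga_\ga:\Ga'_\ga]}
\sum_j(-1)^{j+1}j\,h^j,
\end{equation}
where the subscript $A$ means intersection with the centre of $G_\ga$
followed by projection to $A$. For regular $\ga$ the group $\Ga_{\ga,A}$ is
generated by some $a_{\lambda_\ga}$ with $\lambda_\ga>0$, and $l_\ga$ is an
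integer multiple of $\lambda_\ga$.

\begin{lemma}\label{lem:chi}
For regular classes $\chi_1(\Ga_\ga)=v_\ga/\lambda_\ga\in(0,1]$. For all
classes in $\CE$ we have $|\chi_1(\Ga_\ga)|\ll v_\ga$.
\end{lemma}
\prf
In the regular case $X'_\ga$ is a circle, and both (\ref{eq:chi}) and
$v_\ga/\lambda_\ga$ equal $1/|\Ga_\ga\cap B|$.

In general the fraction in (\ref{eq:chi}) is at most $1$. The universal
cover of $X'_\ga$ is a translate of one of four totally geodesic subspaces
of $G/K$, so its injectivity radius is at least that of $\Ga'\bs G/K$. For a
small fixed $r$, a maximal $r$-separated set therefore gives a cover of
$X'_\ga$ by $O(\vol X'_\ga)$ convex balls, each of which meets $O(1)$
others. The nerve of this cover computes the cohomology, so
$h^j\ll\vol X'_\ga\ll v_\ga$.
\qed

\begin{lemma}\label{lem:prim}
Only finitely many classes in $\CE$ have length below a given bound. A
regular class with $l_\ga=\lambda_\ga$ is primitive. The number of regular
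classes with $l_\ga\ne\lambda_\ga$ and $N(\ga)\le x$ is $O(x^{1/2}\log x)$.
\end{lemma}
\prf
Write $G=\Ga C$ with $C$ compact, and let $\Ga(u)$ be the finite set of
elements of $\Ga$ lying in $Ca_tBC^{-1}$ for some $t\in[0,u]$. Every class
of length at most $u$ meets $\Ga(u)$, which proves the first assertion. The
second holds because a root of $\ga$ in $\Ga$ lies in $\Ga_\ga$.

On a bounded neighbourhood of $Ca_tBC^{-1}$ the singular values are within a
constant factor of those of $a_t$. The density of Haar measure in polar
coordinates is $O(e^t)$ there, so packing gives $|\Ga(u)|\ll e^u$. A regular
class with $l_\ga=n\lambda_\ga\le\log x$ and $n\ge2$ has a representative
$\ga_1\ga_0^n$ with $\ga_1\in\Ga(0)$ and $\ga_0\in\Ga(\frac12\log x)$ of
length $\lambda_\ga$. Lengths are bounded away from zero, so $n\ll\log x$.
\qed

\subsection{An Euler--Poincar\'e function}

Orbital integrals on $G$ and on $M$ are written $\CO$ and $\CO^M$.

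\begin{lemma}\label{lem:EP}
There is $f_M\in C_c^\infty(M)$ with the following properties. If $m\in M$
is semisimple and not conjugate into $B$, then $\CO^M_m(f_M)=0$. For
$b\in B$, the number $\CO^M_b(f_M)$ depends only on the centraliser of $b$,
and it is $1$ if $\delta(b)\ne0$.
\end{lemma}
\prf
Write the elements of $\SL_2(\R)$ as
$$
\begin{pmatrix}c+p&q-s\\q+s&c-p\end{pmatrix},\qquad s^2-p^2-q^2=1-c^2.
$$
For fixed $c\ne\pm1$ the conjugacy classes are the components of this
quadric. They carry the invariant measure $ds\,d\alpha$, where
$\alpha=\arg(p+iq)$. Choose an even $\rho\in C_c^\infty(\R)$ equal to $1$ on
$[-1,1]$, and put
$$
f_1=-\rho(c)\,(s\rho(s))'\in C_c^\infty(\SL_2(\R)).
$$
On a hyperbolic class $s$ runs through $\R$, so the integral of $f_1$
vanishes. The class of $k_\theta$ is a fixed sheet of a hyperboloid dilated
by $\sin\theta$. Up to a constant independent of $\theta$, the integral over
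$\SL_2(\R)/\SO(2)$ is therefore
$$
-\frac1{|\sin\theta|}\int_{|\sin\theta|}^\infty(s\rho(s))'\,ds=1.
$$
Also $f_1(\pm I_2)=-1$. Extend $f_1\otimes f_1$ by zero from
$\SL_2(\R)\times\SL_2(\R)$ to $M$. It is invariant under conjugation by
$\diag(1,-1,1,-1)$, which represents the other component of $M$. A suitable
multiple of it has the required properties.
\qed

For $[\ga]\in\CE$ put $\Lambda(\ga)=v_\ga\,\CO^M_{b_\ga}(f_M)$. Thus
$\Lambda(\ga)=v_\ga$ for regular classes, and $|\Lambda(\ga)|\ll v_\ga$
always.

\subsection{Matrix coefficients}

Let $S\cong\SL_2(\R)\times\SL_2(\R)$ be the subgroup of $G$ whose factors
act on the coordinates $1,3$ and $2,4$. It contains $A$. Let $\sigma$ be a
unitary representation of $G$ without non-zero invariant vectors. We quote
the following bound: if $u,v$ are eigenvectors of the torus $K\cap S$, then
\begin{equation}\label{eq:Howe}
|\langle\sigma(a_t)u,v\rangle|\ll t^2e^{-t/4}\|u\|\,\|v\|\qquad(t\ge1),
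\end{equation}
with an absolute constant; see \cite{Oh}. Indeed, each factor of $S$ lies in
a subgroup $\SL_2(\R)\ltimes\R^2$ of $G$, so the restriction of $\sigma$ to
it is tempered \cite[Chapter V]{HT}. Decomposing $\sigma|_S$ as a direct
integral of tensor products, we see that $\sigma|_S$ is tempered. By
\cite[Theorem 2]{CHH} the left side of (\ref{eq:Howe}) is then at most
$\|u\|\,\|v\|$ times Harish-Chandra's function $\Xi_S(a_t)\ll(te^{-t/8})^2$.

For $0<\ep\le1$ let $\mu_\ep$ be the uniform probability measure on the set
of elements of $K\cap S$ whose two rotation angles lie in $[-\ep,\ep]$.

\begin{lemma}\label{lem:decay}
For $\sigma$ as above and $t\ge1$ we have
$$
\|\sigma(\mu_\ep)\sigma(a_t)\sigma(\mu_\ep)\|\ll\ep^{-2}t^2e^{-t/4}.
$$
\end{lemma}
\prf
Expand a unit vector as $u=\sum u_\chi$ according to the characters of
$K\cap S$. By Cauchy--Schwarz and Parseval,
$\sum|\hat\mu_\ep(\chi)|\,\|u_\chi\|\ll\ep^{-1}$. Do the same for $v$ and
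apply (\ref{eq:Howe}) term by term.
\qed

\subsection{Characters}

Let $\sigma$ be an irreducible unitary representation of $G$. We quote
Harish-Chandra's regularity theorem (\cite{HC}; see also
\cite[Chapter X]{Knapp}). The character $\Theta_\sigma$ is a locally
integrable class function, analytic on the regular set. On a Cartan
subgroup, its product with the Weyl denominator extends analytically to all
points at which no real root takes the value $1$. This product is an
eigenfunction of the centre of the enveloping algebra, acting through the
Harish-Chandra isomorphism, with eigenvalues given by the infinitesimal
character.

The group $H$ has no real roots, and its Weyl denominator is
$\pm\Delta\delta$. Hence $\Phi_\sigma=\Delta\,\delta\,\Theta_\sigma$ is
analytic on all of $H$. The trace form on $\mathfrak h$ is
$t^2/16-2\theta^2-2\varphi^2$, and the Casimir operator acts by a real
scalar in a unitary representation. So
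\begin{equation}\label{eq:Casimir}
\big(16\,\partial_t^2-\tfrac12\partial_\theta^2-\tfrac12\partial_\varphi^2\big)
\Phi_\sigma=\omega_\sigma\Phi_\sigma,\qquad\omega_\sigma\in\R.
\end{equation}

\begin{lemma}\label{lem:gap}
If $\sigma$ is non-trivial, then $\Phi_\sigma(a_tb)\ll_\sigma e^{t/4}$ for
$t\ge0$.
\end{lemma}
\prf
The symmetric algebra of $\mathfrak h_\C$ is a finite module over its Weyl
group invariants, so the derivatives of $\Phi_\sigma$ span a finite
dimensional space. Hence the Fourier series of $\Phi_\sigma$ along $B$ is
finite. By (\ref{eq:Casimir}) each coefficient is either $O(1+|t|)$ or a
combination of $e^{\pm\nu t}$ with $\nu>0$. Suppose that the largest
exponent $\nu$ which occurs exceeds $1/4$. Then
$e^{-\nu t}\Phi_\sigma(a_tb)$ converges uniformly to a non-zero
trigonometric polynomial $p(b)$. Choose $b_0=b(\theta_0,\varphi_0)$ with
$p(b_0)\delta(b_0)\ne0$.

Let $t\to\infty$ and $y\to b_0$ in $G$. Then
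$$
e^{-t/8}a_ty\to\diag(k_{\theta_0},0),\qquad
e^{-t/8}(a_ty)^{-1}\to\diag(0,k_{-\varphi_0}).
$$
The non-zero eigenvalues of these limits are simple. So the four eigenlines
of $a_ty$ tend to the common eigenlines of $H$, and its eigenvalues are
$1+o(1)$ times those of $a_tb_0$. Thus $a_ty$ is conjugate, by an element of
$G$ near $1$, to $a_th$ with $h\in H$ tending to $b_0$. Therefore
$$
e^{(1/2-\nu)t}\,\Theta_\sigma(a_ty)\to p(b_0)/\delta(b_0)\ne0.
$$
Fix a small $\ep$ and a smooth probability density $\phi$ supported close to
$b_0$. Integrating against $\mu_\ep*\phi*\mu_\ep$ gives, for large $t$,
$$
e^{(\nu-1/2)t}\ll
\big|\tr\big(\sigma(\mu_\ep)\sigma(a_t)\sigma(\mu_\ep)\sigma(\phi)\big)\big|
\ll t^2e^{-t/4}.
$$
The last step uses Lemma \ref{lem:decay} and the fact that $\sigma(\phi)$ is
of trace class. This contradicts $\nu>1/4$.
\qed

\section{Analysis of the Trace Formula}\label{sec:two}

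Call a weight $w$ \emph{basic} if, for some integers $n_1,n_2\ge1$,
$$
\delta w=\sin n_1\theta\,\sin n_2\varphi+\sin n_2\theta\,\sin n_1\varphi.
$$
Since $\sin n\theta/\sin\theta$ is a polynomial of degree $n-1$ in
$\cos\theta$, the basic weights span all weights. This section is devoted to
the following formula.

\begin{theorem}\label{thm:explicit}
There is $t_0>0$ with the following property. For each basic weight $w$
there are a function $u_0(t)=\kappa(w)e^{t/2}+O(e^{t/4})$ on $t\ge0$ and
numbers $c_j\in\C$ and $r_j\in\R\cup i[-\frac14,\frac14]$, $j\ge1$, such
that for all $g\in C_c^\infty(t_0,\infty)$
\begin{equation}\label{eq:explicit}
\sum_{[\ga]\in\CE}\frac{\Lambda(\ga)w(b_\ga)}{\Delta(h_\ga)}\,g(l_\ga)
=\int g(t)u_0(t)\,dt+\sum_{j\ge1}c_j\int g(t)\cos(r_jt)\,dt.
\end{equation}
Moreover
\begin{equation}\label{eq:density}
\sum_{|r_j|\le T}|c_j|\ll T^5\qquad(T\ge1).
\end{equation}
\end{theorem}

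\subsection{The trace formula and the test function}

Let $R$ be the representation of $G$ on $L^2(\Ga\bs G)$. It is a sum of
irreducible representations $\sigma_j$, $j\ge0$, of which only $\sigma_0$ is
trivial. If $f$ is bounded, measurable and supported in a fixed compact set,
then the kernel $\sum_\ga f(y^{-1}\ga z)$ of $R(f)$ has boundedly many
non-zero terms at each point. By Cauchy--Schwarz, its Hilbert--Schmidt norm
satisfies
\begin{equation}\label{eq:HS}
\|R(f)\|_{\HS}\ll\|f\|_{L^2(G)}.
\end{equation}
If $f\in C_c^\infty(G)$, or if $f$ is a convolution of two bounded functions
of compact support, then $R(f)$ is of trace class. Integrating its kernel
over the diagonal gives Selberg's formula
\begin{equation}\label{eq:STF}
\sum_j\tr\sigma_j(f)=\tr R(f)=\sum_{[\ga]}\vol(\Ga_\ga\bs G_\ga)\,\CO_\ga(f).
\end{equation}
The sum runs over all conjugacy classes of $\Ga$. They are semisimple
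because $\Ga$ is cocompact.

Let $L^+$ be the set of $z\in L$ such that every eigenvalue of the first
block has larger modulus than every eigenvalue of the second. Choose a
relatively compact open neighbourhood $U$ of $\supp f_M$ in $M$, and $t_0>0$
with $a_tU\subset L^+$ for $t\ge t_0$. For $z\in L^+$ and $y\in G$, the
element $yzy^{-1}$ determines the two invariant planes belonging to its
large and its small eigenvalues, and so it determines $yL$. Also $1-\Ad z$
is invertible on $\mathfrak g/\mathfrak l$. Hence
$$
\iota(Y,X,z)=\bar n(Y)n(X)\,z\,n(-X)\bar n(-Y),\qquad z\in L^+,
$$
is a diffeomorphism onto an open subset of $G$.

Given $g\in C_c^\infty(t_0,\infty)$ and a smooth compactly supported
function $\beta(Y,X)$ of integral one, define $f\in C_c^\infty(G)$ by
\begin{equation}\label{eq:test}
f\big(\iota(Y,X,a_tm)\big)=\beta(Y,X)\,\frac{g(t)\,w(m)f_M(m)}{\Delta(a_tm)},
\end{equation}
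and by zero off the image of $\iota$. The function $f$ vanishes on conjugacy
classes that miss $L^+$. The centraliser of a semisimple element
$a_tm\in L^+$ lies in $L$, and integration in stages gives
\begin{equation}\label{eq:orbital}
\CO_{a_tm}(f)=\frac{g(t)\,w(m)}{\Delta(a_tm)}\,\CO^M_m(f_M).
\end{equation}
By Lemma \ref{lem:EP}, the right side of (\ref{eq:STF}) is now the left side
of (\ref{eq:explicit}).

\subsection{Contribution of a single representation}

Apply Weyl's integration formula to $\tr\sigma_j(f)=\int f\Theta_{\sigma_j}$.
By (\ref{eq:orbital}) and Lemma \ref{lem:EP}, only the Cartan subgroup $H$
contributes. Its Jacobian is $\Delta^2\delta^2$. Its Weyl group in $G$ has
order four, being generated by $b\mapsto b^{-1}$ and the exchange of the
blocks. Using the exchange to restrict to $t>0$, we find
$$
\tr\sigma_j(f)=\int g(t)u_j(t)\,dt,\qquad
u_j(t)=\frac12\int_B\Phi_{\sigma_j}(a_tb)\,\delta(b)w(b)\,db.
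$$
For the trivial representation $\Phi_{\sigma_0}=\Delta\delta$, so
(\ref{eq:Delta}) gives the stated form of $u_0$.

Let $j\ge1$. As $\delta w$ is an eigenfunction of
$\partial_\theta^2+\partial_\varphi^2$, equation (\ref{eq:Casimir}) shows
that $u_j''$ is a real multiple of $u_j$. The exchange of the blocks shows
that $u_j$ is even. Therefore
$$
u_j(t)=c_j\cos(r_jt),\qquad r_j^2\in\R,
$$
where we put $r_j=0$ if $c_j=0$. Lemma \ref{lem:gap} gives
$|\mathrm{Im}\,r_j|\le\frac14$. This proves (\ref{eq:explicit}).

\subsection{Counting the frequencies}

It remains to prove (\ref{eq:density}). The traces just computed do not
depend on $\beta$, and we use this freedom. Fix one admissible $\beta_0$ and
an even smooth probability density $g_0$ supported in $[-1,1]$. For $T\ge1$
and $s\in J=[t_0+2,t_0+3]$, let $f$ be the function (\ref{eq:test}) with
$$
\beta(Y,X)=T^4\beta_0(TY,X),\qquad g(t)=Tg_0(T(t-s)).
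$$

\begin{lemma}\label{lem:tracenorm}
The trace norm of $R(f)$ is $O(T^5)$, uniformly for $s\in J$.
\end{lemma}
\prf
Choose a basis $E_1,\dots,E_{15}$ of $\mathfrak g$ whose first ten members
span $\mathfrak m+\mathfrak n$. Scale it so that
$\tau\mapsto e^{\tau_1E_1}\cdots e^{\tau_{15}E_{15}}$ embeds a neighbourhood
of $[0,1]^{15}$ in $G$. Put $Z_i=E_i$ for $i\le10$ and $Z_i=E_i/T$ for
$i>10$, and regard these as left invariant vector fields.

In the chart $\iota$ use the coordinates $\xi=(Y,t-s)\in\R^5$ and
$\zeta=(X,m)$, with $t>t_0$ and $m\in U$. Then $f$ has the form
\begin{equation}\label{eq:form}
T^5\,\Psi(T\xi,\xi,\zeta,s,T^{-1})
\end{equation}
for a fixed smooth function $\Psi$. On the support of $f$ the arguments of
$\Psi$ stay in a fixed compact set. Every $Z_i$ preserves the form
(\ref{eq:form}). For $i>10$ this is due to the factor $1/T$. For $i\le10$,
observe that the submanifold $\xi=0$ is an open part of the coset $a_sMN$,
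to which $Z_i$ is tangent. So $Z_i\xi$ vanishes at $\xi=0$, and $Z_i(T\xi)$
is a linear expression in $T\xi$ with coefficients smooth in
$(\xi,\zeta,s)$.

For $I=\{i_1<\dots<i_k\}\subset\{1,\dots,15\}$ put
$f_I=Z_{i_k}\cdots Z_{i_1}f$. We have shown that $f_I=O(T^5)$. Its support
has measure $O(T^{-5})$, so $\|f_I\|_{L^2}\ll T^{5/2}$.

For any smooth $\phi$ and $Z\in\mathfrak g$, integration by parts gives
$$
\phi(y)=\int_0^1\big(\phi+(\tau-1)Z\phi\big)(ye^{\tau Z})\,d\tau.
$$
Using this for $Z_1,\dots,Z_{15}$ in turn, we obtain $f=\sum_If_I*\nu_I$.
Here $\nu_I$ is the image of the measure $\prod_{i\in I}(\tau_i-1)\,d\tau$
on $[0,1]^{15}$ under
$\tau\mapsto(e^{\tau_1Z_1}\cdots e^{\tau_{15}Z_{15}})^{-1}$. It too has a
density $O(T^5)$ on a set of measure $O(T^{-5})$, so
$\|\nu_I\|_{L^2}\ll T^{5/2}$. All supports lie in a fixed compact set. By
(\ref{eq:HS}), the trace norm of $R(f)$ is at most
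$\sum_I\|R(f_I)\|_{\HS}\|R(\nu_I)\|_{\HS}\ll T^5$.
\qed

For this $f$ and $j\ge1$ we have
$$
\tr\sigma_j(f)=c_j\cos(r_js)\int g_0(\tau)\cos(r_j\tau/T)\,d\tau.
$$
If $|r_j|\le T$, the integral is at least $\cos1$. Since
$\sum_j|\tr\sigma_j(f)|$ is bounded by the trace norm of $R(f)$, we get
$$
\sum_{|r_j|\le T}|c_j|\,|\cos(r_js)|\ll T^5.
$$
Finally $\int_J|\cos(rs)|\,ds\gg1$ uniformly for $r\in\R\cup i\R$.
Integrating over $s\in J$ gives (\ref{eq:density}), and
Theorem \ref{thm:explicit} is proved.

\section{The Prime Geodesic Theorem}\label{sec:three}

For a weight $w$ put
$$
\pi_w(x)=\sum_{\substack{[\ga]\in\CE\ \mathrm{primitive}\\N(\ga)\le x}}
\chi_1(\Ga_\ga)\,w(b_\ga).
$$
The function $\pi(x)$ of \cite{DP} is the case $w=1$. The function
$\tilde\pi(x)$ is the case $w=4(1-\cos2\theta)(1-\cos2\varphi)=\delta^2$.
Let $\li(x)=\int_2^xdy/\log y$.

\begin{theorem}\label{thm:PGT}
For every discrete cocompact subgroup $\Ga\subset\SL_4(\R)$ and every weight
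$w$, as $x\to\infty$,
$$
\pi_w(x)=\kappa(w)\li(x)+O\Big(\frac{x^{9/10}}{\log x}\Big).
$$
In particular, by {\rm(\ref{eq:kappa})}, the main terms of $\pi(x)$ and
$\tilde\pi(x)$ are $2\li(x)$ and $18\li(x)$.
\end{theorem}

Let $B^0\subset B$ be a closed set of measure zero which is stable under
inversion. Let $\pi^1(x)$ be the part of the sum $\pi(x)$ with
$b_\ga\notin B^0$. The next statement contains \cite[Theorem 3.2]{DP}, where
$B^0$ is subject to further conditions.

\begin{theorem}\label{thm:PGT2}
As $x\to\infty$ we have $\pi^1(x)\sim2x/\log x$.
\end{theorem}

The remaining subsections prove these two theorems.

\subsection{Estimating the singular classes}

\begin{proposition}\label{pro:sing}
The sum of $v_\ga$ over the singular classes with $N(\ga)\le x$ is
$O(x^{25/28}\log^2x)$.
\end{proposition}

Note that $25/28<9/10$.
\medskip

\prf
It suffices to bound the sum over $t\le l_\ga\le t+1$ by $O(t^2e^{25t/28})$
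for $t\ge1$. Passing from $\ga$ to $\ga^{-1}$ exchanges the roles of the two
blocks, so we need only treat classes for which the first block of $b_\ga$
is $\pm I_2$.

Put $\ep=e^{-t/28}$, write $y_{ij}$ for the $2\times2$ blocks of $y\in G$,
and use operator norms. Define
\begin{align*}
V_C&=\{y\in G:\ \|y\|\le C,\ \operatorname{dist}(y_{11},\R I_2)\le C\ep\},\\
Q&=\{y\in G:\ \|y\|\le2,\ \operatorname{dist}(y_{11},\R I_2)\le\ep,\
\|y_{21}\|\le\ep\}.
\end{align*}
The map $y\mapsto y_{11}$ is a submersion on $G$, so $\vol V_C\ll_C\ep^3$.
Using all matrix entries but the last as coordinates near $1$, we see that
$\vol Q\gg\ep^7$.

Let $y=\bar n(Y)n(X)m$, where $\|Y\|\le e^{-t/4}$, $\|X\|\le1$, and $m$ lies
in a fixed compact neighbourhood of $1$ in $M$. These elements fill a subset
of $G/G_\ga$ of measure $\gg e^{-t}$. We have
$$
a_t^{-1}yh_\ga y^{-1}=\bar n(e^{t/4}Y)\cdot n(e^{-t/4}X)\cdot
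a_{l_\ga-t}\,mb_\ga m^{-1}\cdot n(-X)\cdot\bar n(-Y).
$$
All five factors are bounded, and the second and fifth are $1+O(e^{-t/4})$.
The product of the other three has a scalar upper left block. Hence
$yh_\ga y^{-1}\in a_tV_C$ for an absolute constant $C$.

Block multiplication gives an absolute constant $C'$ such that
$kV_Ck'Q\subset V_{C'}$ for all $k,k'\in\supp\mu_\ep$. Let $\phi_1$ be the
indicator function of $V_{C'}$, and let $\phi_2$ be that of $Q^{-1}$ divided
by $\vol Q$. Define $f$ by
$$
f(a_ty)=(\mu_\ep*\phi_1*\phi_2*\mu_\ep)(y),\qquad y\in G.
$$
Then $f\ge0$, and $f=1$ on $a_tV_C$. So $\CO_\ga(f)\gg e^{-t}$ for the
classes under consideration, and all other terms on the right of
(\ref{eq:STF}) are non-negative. The sum to be estimated is therefore
$O(e^t\tr R(f))$.

The constant functions contribute $\vol V_{C'}\ll\ep^3$ to this trace. By
Lemma \ref{lem:decay}, cyclicity of the trace and (\ref{eq:HS}), the
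contribution of their orthogonal complement is
$$
\ll\ep^{-2}t^2e^{-t/4}\,\|R(\phi_1)\|_{\HS}\|R(\phi_2)\|_{\HS}
\ll\ep^{-2}t^2e^{-t/4}\,\ep^{3/2}\ep^{-7/2}=t^2\ep^3.
$$
As $e^t\ep^3=e^{25t/28}$, the proposition follows.
\qed

\subsection{Estimating $\psi_w(x)$}

Let $\psi_w(x)$ be the sum of $v_\ga w(b_\ga)$ over all regular classes with
$N(\ga)\le x$.

\begin{proposition}\label{pro:psi}
For every weight $w$ we have $\psi_w(x)=\kappa(w)x+O(x^{9/10})$. Moreover,
for every $W\in C_c^\infty(0,\infty)$,
$$
\sum_{[\ga]\in\CE}\Lambda(\ga)w(b_\ga)\,W\big(N(\ga)/x\big)
=\kappa(w)\,x\int_0^\infty W(y)\,dy+O_W(x^{3/4}).
$$
\end{proposition}
\prf
Let $0<\eta\le1$. Suppose that $F\in C_c^\infty(t_0,\infty)$ vanishes beyond
$\log x+O(1)$ and satisfies $\int|F^{(n)}|\ll\eta^{1-n}$ for $n=1$ and
$n=6$. In particular $F$ is bounded. Take $g(t)=e^{t/2}F(t)$ in
Theorem \ref{thm:explicit}. Integrating by parts $n$ times gives
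$$
\int g(t)\cos(r_jt)\,dt\ll x^{1/2+|\mathrm{Im}\,r_j|}\,\eta^{1-n}(1+|r_j|)^{-n}.
$$
Use $n=1$ for $|r_j|\le1/\eta$ and $n=6$ otherwise, and sum dyadically with
(\ref{eq:density}). The real $r_j$ contribute $O(x^{1/2}\eta^{-4})$ and the
imaginary ones $O(x^{3/4})$. Thus
\begin{equation}\label{eq:smooth}
\sum_{[\ga]\in\CE}\Lambda(\ga)w(b_\ga)\frac{e^{l_\ga/2}}{\Delta(h_\ga)}F(l_\ga)
=\kappa(w)\int F(t)e^t\,dt+O\big(x^{3/4}+x^{1/2}\eta^{-4}\big)
\end{equation}
for basic weights, and by linearity for all weights.

Let $\eta=x^{-1/10}$, and choose such an $F$ with $0\le F\le1$, equal to $1$
on $[t_0+1,\log x]$ and zero beyond $\log x+\eta$. The right side of
(\ref{eq:smooth}) is $\kappa(w)x+O(x^{9/10})$. By (\ref{eq:Delta}), the
fraction on the left lies between two positive constants for $l_\ga\ge t_0$,
and it equals $1+O(N(\ga)^{-1/4})$. By Proposition \ref{pro:sing}, the
singular classes can be absorbed in the error term. For $w=1$ the remaining
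terms are non-negative, and we conclude that
$$
\sum_{N(\ga)\le x}v_\ga\ll x.
$$
By dyadic summation, the fraction in (\ref{eq:smooth}) may therefore always
be replaced by $1$ at the cost of $O(x^{3/4})$.

For $w\ge0$ our choice of $F$ now gives
$$
\psi_w(x)\le\kappa(w)x+O(x^{9/10}),\qquad
\psi_w(xe^\eta)\ge\kappa(w)x-O(x^{9/10}).
$$
Since $xe^\eta=x+O(x^{9/10})$, the first assertion holds for $w\ge0$. Every
weight is a difference of two non-negative ones. For the second assertion
take $\eta=1$ and $F(t)=W(e^t/x)$.
\qed

\subsection{Estimating $\pi_w(x)$ and $\pi^1(x)$}

\noindent{\bf Proof of Theorem \ref{thm:PGT}: }
By Lemma \ref{lem:chi} and Proposition \ref{pro:sing}, the singular terms of
$\pi_w(x)$ have total absolute value $O(x^{25/28}\log^2x)$. A regular class
with $l_\ga=\lambda_\ga$ is primitive and has $\chi_1(\Ga_\ga)=v_\ga/l_\ga$.
By Lemma \ref{lem:prim} there are $O(x^{1/2}\log x)$ other regular classes
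with $N(\ga)\le x$, and for these both $\chi_1(\Ga_\ga)$ and $v_\ga/l_\ga$
lie in $(0,1]$. Hence
$$
\pi_w(x)=\int_2^x\frac{d\psi_w(y)}{\log y}+O(x^{25/28}\log^2x).
$$
By Proposition \ref{pro:psi} and partial summation, the integral is
$\kappa(w)\li(x)+O(x^{9/10}/\log x)$.
\qed

\noindent{\bf Proof of Theorem \ref{thm:PGT2}: }
Consider the finite group generated by the sign changes and the exchange of
$\theta$ and $\varphi$. The union of the images of $B^0$ under this group is
closed and has measure zero. By the Stone--Weierstrass theorem, weights are
dense among the continuous functions invariant under this group. So for each
$\ep>0$ there is a weight $w\ge0$ with $w\ge1$ on $B^0$ and $\kappa(w)<\ep$.
Regular classes have positive Euler characteristic, and singular classes are
negligible as above. Therefore
$$
|\pi(x)-\pi^1(x)|\le\pi_w(x)+O(x^{25/28}\log^2x)\le(\ep+o(1))\frac x{\log x}.
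$$
Since $\pi(x)\sim2x/\log x$ and $\ep$ is arbitrary, the theorem follows.
\qed

\begin{thebibliography}{99}
\bibitem{CHH} M. Cowling, U. Haagerup, R. Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.
\bibitem{DangLi} N.-T. Dang, J. Li, \emph{Equidistribution and counting of
periodic tori in the space of Weyl chambers}, arXiv:2305.17070.
\bibitem{geom} A. Deitmar, \emph{Geometric zeta-functions of locally
symmetric spaces}, Amer. J. Math. 122 (2000), 887--926.
\bibitem{primgeo} A. Deitmar, \emph{A prime geodesic theorem for higher rank
spaces}, Geom. Funct. Anal. 14 (2004), 1238--1266.
\bibitem{primgeoII} A. Deitmar, \emph{A prime geodesic theorem for higher
rank II: singular geodesics}, arXiv:math/0410553.
\bibitem{DP} A. Deitmar, M. Pavey, \emph{A prime geodesic theorem for
$\SL_4$}, arXiv:math/0605048. All numbers and comments refer to this version.
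\bibitem{DP2} A. Deitmar, M. Pavey, \emph{Class numbers of orders in quartic
fields}, arXiv:math/0605111.
\bibitem{DuL} M. Duflo, J.-P. Labesse, \emph{Sur la formule des traces de
Selberg}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971), 193--284.
\bibitem{Gusic} D\v z. Gu\v si\'c, \emph{On the prime geodesic theorem for
$\SL_4$}, Int. J. Circuits Syst. Signal Process. 14 (2020).
\bibitem{HC} Harish-Chandra, \emph{Invariant eigendistributions on a
semisimple Lie group}, Trans. Amer. Math. Soc. 119 (1965), 457--508.
\bibitem{Hejhal} D. Hejhal, \emph{The Selberg trace formula for
$\mathrm{PSL}(2,\R)$, I}, Lecture Notes in Math. 548, Springer, 1976.
\bibitem{HT} R. Howe, E.-C. Tan, \emph{Non-abelian harmonic analysis},
Springer, 1992.
\bibitem{Knapp} A. Knapp, \emph{Representation theory of semisimple groups},
Princeton University Press, 1986.
\bibitem{Labesse} J.-P. Labesse, \emph{Pseudo-coefficients tr\`es cuspidaux
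et $K$-th\'eorie}, Math. Ann. 291 (1991), 607--616.
\bibitem{Margulis} G. Margulis, \emph{On some aspects of the theory of
Anosov systems}, Springer, 2004.
\bibitem{MS} H. Moscovici, R. Stanton, \emph{$R$-torsion and zeta functions
for locally symmetric manifolds}, Invent. Math. 105 (1991), 185--216.
\bibitem{Oh} H. Oh, \emph{Tempered subgroups and representations with
minimal decay of matrix coefficients}, Bull. Soc. Math. France 126 (1998),
355--380.
\bibitem{Randol} B. Randol, \emph{On the asymptotic distribution of closed
geodesics on compact Riemann surfaces}, Trans. Amer. Math. Soc. 233 (1977),
241--247.
\bibitem{SW} P. Sarnak, M. Wakayama, \emph{Equidistribution of holonomy
about closed geodesics}, Duke Math. J. 100 (1999), 1--57.
\end{thebibliography}
\end{document}
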